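\documentclass[oneside,a4paper]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{fact}{Fact}
\title{Lifted-folding of isothermic nets via the Moutard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
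\begin{minipage}{13cm}\small
\textbf{Abstract.} We give a short proof of a theorem of Hoffmann and Szewieczek: discrete isothermic nets with one family of planar or spherical parameter lines are lifted-foldings of special discrete holomorphic maps. The proof rests on the observation that lifted-folding does not change the linear relations between the vertices of the faces. Hence a folded net solves the same Moutard equation as the original one. This equation also reduces the transformations that generate the special holomorphic maps to a linear system and one quadratic equation.
\end{minipage}
\end{center}

\section{Introduction}
\noindent The purpose of this note is to simplify the proof of a structure theorem for quadrilateral surfaces $F:I\times J\to\R^3\cup\{\infty\}$ that have circular faces and two further properties:
\begin{itemize}
\item[(a)] each parameter line of one family is contained in a sphere or a plane;
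\item[(b)] along the stripe between two neighbouring lines of this family, all faces have the same cross-ratio.
\end{itemize}
Property (b) makes $F$ a discrete isothermic net \cite{BP}. Smooth isothermic surfaces with planar or spherical curvature lines are a classical subject, and they enter the construction of compact Bonnet pairs \cite{BHS}. Discrete spherical parameter lines are studied in \cite{BF,RS}; see also \cite[\S8.1]{AF} for the isothermic case.

Hoffmann and Szewieczek \cite{HS} introduced \emph{lifted-folding}, a deformation that moves each spherical parameter line by its own M\"obius transformation. It is modelled on a construction of Ribaucour and Darboux. Their main result \cite[Theorem~14, with Theorem~7 and Corollary~9]{HS} says that lifted-folding preserves the above class of nets, and that every such net with distinct neighbouring spheres is a lifted-folding of a planar one, a \emph{discrete holomorphic map of $(M)$-type}. We reprove this as Theorem~\ref{thm_main}.

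\medskip\noindent\textbf{The proof by evolution maps \cite{HS}.} The only earlier proof known to us is the original one. It attaches to each face an inversion that exchanges two opposite edges, the R-evolution map (cf.\ \cite{RS}). The folding inversions are shown to commute with these maps, which gives circularity of the folded net. Since folding changes the cross-ratios, (b) needs a second argument: the cross-ratios are expressed through the evolution maps, and those of adjacent faces are compared before and after folding.

\medskip\noindent\textbf{The proof by the Moutard equation.} By a theorem of Bobenko and Suris \cite{BS}, circularity and (b) together say that suitably normalized light cone lifts $\f,\g$ of two neighbouring lines satisfy a Moutard equation. We write it with one curve on each side:
\[
\alpha\f_i+\beta\f_j=\beta\g_i+\alpha\g_j .
\]
The left side is orthogonal to the sphere containing $f$, and the right side to the sphere containing~$g$. So the common value is fixed by every inversion $\sigma$ in the pencil of these two spheres, and we may apply $\sigma$ to the right side alone. Thus \emph{the folded pair $(\f,\sigma\g)$ solves the same equation}. This gives circularity and (b) in one step, without evolution maps and without comparing cross-ratios.

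The orthogonality just used is already in \cite[Proposition~3]{HS} and, as a property of Laplace points, in \cite[\S2]{BF}. The choice of the inversions that flatten a net is also taken from \cite{HS}. Our contribution is the invariance of the equation and its use in place of the two arguments above. We rely on no result of \cite{HS}, and we also prove the part of \cite{BS} that we need.

\medskip\noindent\textbf{Section~\ref{sect_circular}} treats circular nets and contains the key Proposition~\ref{prop_key}. In \textbf{Section~\ref{sect_iso}} we deduce the theorem and determine when the flattened net degenerates. As a supplement, we derive the description of the holomorphic maps of $(M)$-type from the same equation. The constrained elastic curves and tori of \cite{HS} are not discussed.

\medskip\noindent\textbf{Technical framework.} The sets $I,J\subset\mathbb{Z}$ are intervals, finite or not, and $i,j$ denote neighbouring indices in $I$. A \emph{curve} is a map $f:I\to\R^3\cup\{\infty\}$ with $f_i\neq f_j$. A net is a sequence of curves $F=(f^{(k)})_{k\in J}$, its \emph{parameter lines}. Every argument concerns one stripe at a time, so these curves could just as well have different lengths.

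We work in the Minkowski space $\R^{4,1}$, and planes count as spheres. Black letters denote vectors; in particular, $\f$ is a light cone lift of $f$. The Appendix collects the standard facts about this model.

\section{Circular nets with spherical parameter lines}\label{sect_circular}
\noindent We describe each circular face by a linear relation and show that lifted-folding keeps all these relations.

\subsection{Ribaucour pairs and their axes}
Four distinct points are concircular if and only if their lifts are linearly dependent. The dependence is then unique up to scale, and none of its coefficients vanishes.

\begin{defi}
A \emph{Ribaucour pair} consists of two curves $f,g$ with a relation
\begin{equation}\label{equ_face}
\rr_{ij}:=\alpha\f_i+\beta\f_j=\gamma\g_i+\delta\g_j,\qquad \alpha\beta\gamma\delta\neq0,
\end{equation}
on each face; the coefficients depend on the face. An \emph{axis} of the pair is a non-zero vector orthogonal to all $\rr_{ij}$. A net is \emph{circular} if all its \emph{stripes} $(f^{(k)},f^{(k+1)})$ are Ribaucour pairs.
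\end{defi}

Apart from four distinct concircular points, \eqref{equ_face} only allows \emph{collapsed} faces, for which $\{f_i,f_j\}=\{g_i,g_j\}$. We admit them because folding can produce them (see Remark~\ref{rem_collapse}).

The two expressions for $\rr_{ij}$ show that \emph{every sphere containing $f$ or $g$ is an axis}. Hence each stripe has a whole pencil of axes in the following two cases.
\begin{itemize}
\item A circular net with parameter lines on spheres $\s_k$ is \emph{non-degenerate} if neighbouring spheres are distinct. The $k$-th pencil is spanned by $\s_k$ and $\s_{k+1}$.
\item A circular net in a plane $\e$ is of \emph{$(M)$-type} if, for each $k$, the $k$-th stripe has an axis $\m_k\perp\e$. The $k$-th pencil is spanned by $\e$ and $\m_k$.
\end{itemize}

\subsection{Lifted-folding}
We write $\sigma_\n$ for the inversion in a non-null vector $\n$.

\begin{defi}\label{def_folding}
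Let $F$ be a circular net and let $\n_k$ be a non-null axis of its $k$-th stripe. A \emph{lifted-folding} of $F$ along these axes is a net $\tilde F=(\Phi_kf^{(k)})_k$, where $\Phi_k\in O(4,1)$ and
\[
\Phi_{k+1}=\Phi_k\,\sigma_{\n_k}.
\]
\end{defi}

For axes in the above pencils this is the definition of \cite{HS}, up to a global M\"obius transformation (see the Appendix). All foldings constructed below use such axes. Clearly, spherical parameter lines stay spherical.

\begin{prop}\label{prop_key}
The lifts $\Phi_k\f^{(k)}$ of $\tilde F$ satisfy the relations \eqref{equ_face} of $F$ with the same coefficients. In particular, $\tilde F$ is circular. Moreover, $F$ is a lifted-folding of $\tilde F$ along the axes $\Phi_k\n_k$.
\end{prop}
\begin{proof}
Let $(f,g)$ be the $k$-th stripe. Since $\rr_{ij}\perp\n_k$, we have $\Phi_k\rr_{ij}=\Phi_{k+1}\rr_{ij}$, that is,
\[
\alpha\,\Phi_k\f_i+\beta\,\Phi_k\f_j=\gamma\,\Phi_{k+1}\g_i+\delta\,\Phi_{k+1}\g_j .
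\]
This vector is orthogonal to $\Phi_k\n_k$, and $\Phi_{k+1}^{-1}=\sigma_{\n_k}\Phi_k^{-1}=\Phi_k^{-1}\sigma_{\Phi_k\n_k}$.
\end{proof}

\begin{cor}\label{cor_flat}
Every non-degenerate circular net with spherical parameter lines has a lifted-folding that is planar and of $(M)$-type. Conversely, folding a net of $(M)$-type along non-null axes $\n_k=\e+\mu_k\m_k$ with $\mu_k\neq0$ gives a non-degenerate net.
\end{cor}
\begin{proof}
Choose the signs of the unit vectors $\s_k$ successively so that $\inner{\s_k,\s_{k+1}}\neq1$. Then $\n_k:=\s_k-\s_{k+1}$ is non-null and $\sigma_{\n_k}\s_{k+1}=\s_k$. So $\e:=\Phi_k\s_k$ does not depend on $k$ and contains the folded net. One of the $\Phi_k$ can be chosen freely, so we may take $\e$ to be a plane. The $k$-th folded stripe has the independent axes $\e$ and $\Phi_k\n_k$, and hence an axis $\m_k\perp\e$ in their span.

Conversely, $\sigma_{\n_k}\e=\e-2\n_k/\inner{\n_k,\n_k}$ is not a multiple of $\e$. Thus the spheres $\Phi_k\e$ and $\Phi_{k+1}\e$ are distinct.
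\end{proof}

\section{Isothermic nets with spherical parameter lines}\label{sect_iso}
\noindent Let $q_{ij}:=\operatorname{cr}(f_i,g_i,g_j,f_j)$ denote the cross-ratio of a face. It equals $0$ or $1$ exactly when the face is collapsed. We keep the terminology of \cite{HS}.

\begin{defi}
A Ribaucour pair is a \emph{Darboux pair} if $q_{ij}$ is the same for all its faces. A net is \emph{isothermic} if all its stripes are Darboux pairs. An isothermic net in a plane is a \emph{discrete holomorphic map}.
\end{defi}

\subsection{The Moutard equation and the main theorem}
We call a lift $\f$ \emph{normalized} if $\inner{\f_i,\f_j}=1$ on all edges. Every curve has such a lift, obtained by rescaling one vertex after another. The next lemma is the characterization of Bobenko and Suris \cite{BS} for a single stripe; see also \cite[\S2.1]{BHRS}.

\begin{lem}\label{lem_moutard}
Let $(f,g)$ be a Ribaucour pair and let $\f$ be normalized. If a lift $\g$ satisfies a \emph{Moutard equation}
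\begin{equation}\label{equ_moutard}
\alpha\f_i+\beta\f_j=\beta\g_i+\alpha\g_j,\qquad\alpha\beta\neq0,
\end{equation}
on each face, then $(f,g)$ is a Darboux pair with cross-ratio $\inner{\f_i,\g_i}$. Conversely, for a Darboux pair with cross-ratio $b\neq0$, the lift $\g$ with $\inner{\f_i,\g_i}\equiv b$ turns each relation \eqref{equ_face} into a Moutard equation.
\end{lem}
\begin{proof}
By the Fact in the Appendix, $q_{ij}=\frac{\gamma}{\beta}\inner{\f_i,\g_i}=\frac{\delta}{\alpha}\inner{\f_j,\g_j}$. If $\gamma=\beta$ and $\delta=\alpha$ on each face, then $q_{ij}=\inner{\f_i,\g_i}=\inner{\f_j,\g_j}$ is constant. Conversely, if these three numbers equal $b\neq0$, then $\gamma=\beta$ and $\delta=\alpha$.
\end{proof}

\begin{thm}[Hoffmann--Szewieczek]\label{thm_main}
Let $F$ be an isothermic net with spherical parameter lines, each of whose faces has four distinct vertices.
\begin{itemize}
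\item[(i)] Every lifted-folding of $F$ is an isothermic net with spherical parameter lines.
\item[(ii)] If $F$ is non-degenerate, then it is a lifted-folding of a discrete holomorphic map of $(M)$-type. In particular, each of its spherical parameter lines is a M\"obius image of the corresponding line of this map.
\item[(iii)] If $F$ is a discrete holomorphic map of $(M)$-type, then it has lifted-foldings that are non-degenerate isothermic nets without collapsed faces.
\end{itemize}
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lem_moutard}, the $k$-th stripe has lifts that satisfy \eqref{equ_moutard}, with $\f$ normalized. By Proposition~\ref{prop_key}, the folded stripe satisfies the same equations. Since $\Phi_k\f$ is still normalized, it is a Darboux pair.

(ii) Corollary~\ref{cor_flat} folds $F$ to a planar net of $(M)$-type. This net is holomorphic by (i), and it folds back to $F$ by Proposition~\ref{prop_key}.

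(iii) Combine the converse in Corollary~\ref{cor_flat} with (i). As $\mu_k\to0$, the inversion $\sigma_{\n_k}$ tends to $\sigma_\e$, which fixes all vertices. So for small $\mu_k\neq0$ the cross-ratio of the $k$-th stripe remains different from $0$ and $1$.
\end{proof}

\begin{rem}
General discrete isothermic nets have cross-ratios $b_k/a_{ij}$ on the $k$-th stripe, and \cite{HS} restricts to constant $a$. If we normalize by $\inner{\f_i,\f_j}=a_{ij}$, the same proof gives (i) and (ii) for arbitrary labels $a_{ij}\neq0$. The labels $a_{ij}$ are unchanged by folding.
\end{rem}

\begin{rem}\label{rem_collapse}
The holomorphic map in (ii) may have collapsed stripes, both here and in the construction of \cite{HS}. For example, flattening a right prism over a non-circular equilateral polygon puts all its horizontal sections on top of each other. This is the only obstruction, provided each parameter line has at least three distinct points.

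Indeed, consider a stripe with lifts as in Lemma~\ref{lem_moutard} and with spheres $\s,\s'$. It is flattened along $\n=\s-\varepsilon\s'$, where $\varepsilon=\pm1$ and $\varepsilon\neq\inner{\s,\s'}$. Its cross-ratio $b$ then becomes
\[
\tilde b=\inner{\f_i,\sigma_\n\g_i}=b+\frac{\inner{\f_i,\s'}\inner{\g_i,\s}}{\varepsilon-\inner{\s,\s'}} .
\]
The value $\tilde b=1$ is impossible, because it forces $f_{i-1}=\sigma_\n g_i=f_{i+1}$ at every interior vertex. If the spheres do not touch, both signs $\varepsilon$ are admissible, and at least one gives $\tilde b\neq0$ since $b\neq0$. If they touch, send the point of contact to $\infty$. Then $\sigma_\n$ is the reflection exchanging two parallel planes, and $\tilde b=0$ says that the stripe is a right prism. The signs can be chosen independently for different stripes.
\end{rem}

\subsection{Darboux transforms with a prescribed axis}
The Moutard equation also leads directly to a counterpart of the description of the holomorphic maps of $(M)$-type in \cite[Propositions~15 and~16, Theorem~20]{HS}. This subsection is not needed for Theorem~\ref{thm_main}, and all its vectors lie in $\e^\perp\cong\R^{3,1}$.

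Let $\f$ be a normalized lift of a planar curve, let $\m\neq0$, and put $u_i:=\inner{\f_i,\m}$. Then $\m$ is an axis of a pair $(f,g)$ if and only if $\alpha u_i+\beta u_j=0$ on each face. If $u\equiv0$, this is no condition. Otherwise it requires that $u$ has no zeros, which we now assume.

\begin{prop}
Let $b\neq0,1$. The Darboux pairs $(f,g)$ with axis $\m$ and cross-ratio $b$ are precisely those given by
\[
u_i\g_i=\cc_i+(b-1)\m,
\]
where the right side is null at one vertex and $\cc$ solves the linear system
\begin{equation}\label{equ_linear}
\cc_j-\cc_i=u_j\f_i-u_i\f_j,\qquad\inner{\cc_i,\f_i}=u_i .
\end{equation}
\end{prop}
\begin{proof}
The axis condition says that $(\alpha,\beta)$ is proportional to $(u_j,-u_i)$. By Lemma~\ref{lem_moutard}, we therefore seek the null solutions $\g$ of
\begin{equation}\label{equ_axis}
u_j\f_i-u_i\f_j=u_j\g_j-u_i\g_i,\qquad\inner{\f_i,\g_i}=b .
\end{equation}
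Each of them is a curve, since squaring the first equation gives $\inner{\g_i,\g_j}=1$. The stated substitution turns \eqref{equ_axis} into \eqref{equ_linear}. Finally, for any solution of \eqref{equ_axis}, squaring $u_j\f_i+u_i\g_i=u_i\f_j+u_j\g_j$ shows that $u_i^2\inner{\g_i,\g_i}$ is constant. So $\g$ is null everywhere if it is null at one vertex.
\end{proof}

Thus, once $\cc$ is known, only a quadratic equation for $b$ remains. This parallels the linear conserved quantities and complementary nets of \cite{BHRS}. As \eqref{equ_linear} is linear in $(\m,\cc)$, two solutions span a pencil of solutions (cf.\ \cite[Proposition~19]{HS}).

Pairing \eqref{equ_linear} with $\f_j$ gives $\inner{\cc_i,\f_j}=0$. So if $f_{i-1}\neq f_{i+1}$, then $\cc_i$ is a circle through these two points. An interior parameter line of a holomorphic map of $(M)$-type that avoids the two adjacent axes carries two solutions $\cc$ and $\cc'$. Wherever the circles $\cc_i$ and $\cc_i'$ are distinct, $f_{i+1}$ is their second common point, and \eqref{equ_linear} then yields $\cc_{i+1}$ and $\cc'_{i+1}$. This is the recursion of \cite[Construction~2]{HS}.

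\appendix
\section{Light cone model}
\noindent A point $x\in\R^3$ is represented by the non-zero multiples, or \emph{lifts}, of the null vector
\[
\hat x=\big(x,\tfrac12(1-|x|^2),\tfrac12(1+|x|^2)\big)\in\R^{4,1},\qquad\text{so that}\quad\inner{\hat x,\hat y}=-\tfrac12|x-y|^2 .
\]
The remaining null line represents $\infty$. Lifts of three distinct points are linearly independent, and the null lines in their span form the circle through these points. A sphere is given by a unit spacelike vector $\s$, unique up to sign, and consists of the points orthogonal to $\s$. Two distinct spheres touch if and only if $\inner{\s,\s'}=\pm1$. The group $O(4,1)$ acts by M\"obius transformations and contains the inversions
\[
\sigma_\n(\x)=\x-\frac{2\inner{\x,\n}}{\inner{\n,\n}}\,\n,\qquad\inner{\n,\n}\neq0 .
\]

The cross-ratio of four concircular points, viewed as complex numbers, is the real number $q=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)}$. Taking absolute values of $q$ and $1-q$ gives, for arbitrary lifts,
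\begin{equation}\label{equ_cr}
q^2=\frac{\inner{\x_1,\x_2}\inner{\x_3,\x_4}}{\inner{\x_1,\x_4}\inner{\x_2,\x_3}},\qquad
(1-q)^2=\frac{\inner{\x_1,\x_3}\inner{\x_2,\x_4}}{\inner{\x_1,\x_4}\inner{\x_2,\x_3}} .
\end{equation}

\begin{fact}
A face with relation \eqref{equ_face} satisfies $q_{ij}\inner{\f_i,\f_j}=\frac{\gamma}{\beta}\inner{\f_i,\g_i}=\frac{\delta}{\alpha}\inner{\f_j,\g_j}$.
\end{fact}
\begin{proof}
The null vectors $(\x_1,\x_2,\x_3,\x_4):=(\alpha\f_i,-\gamma\g_i,-\delta\g_j,\beta\f_j)$ sum to zero. Hence
\[
\inner{\x_1,\x_2}=\inner{\x_3,\x_4}=:A,\qquad\inner{\x_1,\x_4}=\inner{\x_2,\x_3}=:B,\qquad\inner{\x_1,\x_3}=\inner{\x_2,\x_4}=-A-B .
\]
Now \eqref{equ_cr} reads $q^2=(A/B)^2$ and $(1-q)^2=(1+A/B)^2$. Subtracting gives $q=-A/B$, and the two expressions for $A$ yield the claim.
\end{proof}

Finally, we match our definitions with those of \cite{HS}, which are stated in $\R^{4,2}=\R^{4,1}\oplus\R\p$ with $\inner{\p,\p}=-1$. There the vectors $\rr_{ij}$ are the R-evolution complexes, so our axes are the non-zero vectors of $\R^{4,1}$ fixed by the R-evolution map. An oriented sphere is written $\s+\p$, so the folding complex with parameter $\lambda$ is $\Phi_k\n_k$, where $\n_k=\s_k+\lambda\s_{k+1}$. The recursion $\Phi_{k+1}=\sigma_{\Phi_k\n_k}\Phi_k$ used there agrees with Definition~\ref{def_folding}, because $\sigma_{\Phi\n}=\Phi\sigma_\n\Phi^{-1}$.

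\end{document}
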